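\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Real}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{t1}{Theorem 1}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[The Szeg\H{o} Condition via Hadamard's Inequality]
{Bound States and the Szeg\H{o} Condition \\ via Hadamard's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Jacobi matrices in which $a_n-1$ and $b_n$ are each an $\ell^1$ sequence plus the
discrete derivative of an $\ell^2$ sequence, Damanik, Hundertmark, and Simon proved the
Szeg\H{o} condition and a critical bound on the eigenvalues. We give a short,
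self-contained proof that uses no sum rule and no complex analysis, and quotes no
Lieb-Thirring inequality. The Szeg\H{o} condition comes from bounding the determinant of
one positive matrix by the product of its diagonal entries.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Our subject is the Jacobi matrix
\begin{equation} \label{1.1}
(Ju)_n = a_n u_{n+1} + b_n u_n + a_{n-1} u_{n-1}
\end{equation}
on $\ell^2(\bbZ_+)$, $\bbZ_+=\{1,2,\dots\}$, with $a_n>0$, $b_n\in\bbR$, and the convention
$u_0=0$. Throughout, $a_n\to1$ and $b_n\to0$, so $J$ is a compact perturbation of the free
matrix $J_0$, which has $a_n\equiv1$, $b_n\equiv0$. Write $E_j^\pm(J)$ for the eigenvalues
in $\pm(2,\infty)$ and $\nu$ for the spectral measure of $\delta_1$. The Szeg\H{o} condition
asks for finiteness of
\begin{equation} \label{1.2}
Z(J) = \frac{1}{2\pi}\int_{-2}^2
\log\biggl(\frac{\sqrt{4-E^2}}{2\pi\, d\nu_{\mathrm{ac}}/dE}\biggr)\frac{dE}{\sqrt{4-E^2}}.
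\end{equation}

Nevai \cite{Nev79}, settling a conjecture of Askey, showed that $Z(J)<\infty$ when $a_n-1$
and $b_n$ are multiples of $(-1)^n/n$ up to $O(n^{-2})$ errors. In 2002,
Damanik-Hundertmark-Simon \cite{DHS} found the following extension, the main theorem of
their paper. Our aim is to prove it by elementary means.

\begin{t1}[\cite{DHS}]
Let
\begin{equation} \label{1.3}
a_n = 1+c_n+d_{n+1}-d_n, \qquad b_n = e_n+f_{n+1}-f_n,
\end{equation}
where
\begin{equation} \label{1.4}
\sum_{n=1}^\infty \bigl(\abs{c_n}+\abs{e_n}+\abs{d_n}^2+\abs{f_n}^2\bigr)<\infty.
\end{equation}
Then
\begin{equation} \label{1.5}
\sum_{j,\pm}\sqrt{E_j^\pm(J)^2-4}<\infty \qquad\text{and}\qquad Z(J)<\infty.
\end{equation}
\end{t1}

{\it Remarks.} 1. Taking real parts in \eqref{1.3}, we may assume $c,d,e,f$ are real.

\smallskip
2. The case $d=f=0$ is Nevai's conjecture on trace class perturbations, first proven by
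Killip-Simon \cite{KS}.

\smallskip
The proof in \cite{DHS} compares $J$ with a discrete Schr\"odinger operator whose potential
is summable, and then appeals to two substantial theorems. Here is what replaces them.

\begin{enumerate}
\item The first is the sharp Lieb-Thirring bound of Hundertmark-Simon \cite{HS}, which
follows \cite{HLT} in combining the Birman-Schwinger principle with a monotonicity theorem
for sums of eigenvalues. We instead write down an operator $K\geq0$, with explicit
eigenvectors and eigenvalues, such that $J\leq2+K$ and $\tr K^{1/2}<\infty$. The underlying
partition into intervals is due to Weidl \cite{We} and was adapted to Jacobi matrices by
Simon \cite{Si07}. Our variant avoids estimating the Neumann ground state energy of each
interval.

\item The second is the sum rule of Simon-Zlato\v{s} \cite{SZ}, which expresses $Z(J)$
through the eigenvalues and $\sum\log a_n$. One inequality in it is enough, and this can
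also be obtained as in \cite{KS}, from Case's sum rule for finite rank perturbations and
semicontinuity of the entropy. Simon \cite{Si04} later streamlined the proofs of such sum
rules; see also \cite{SiBk}. These arguments transplant the $m$-function or the Jost
function to the disk, identify its zeros and poles, relate its boundary values to
$\nu_{\mathrm{ac}}$, and apply a form of Jensen's formula. Gamboa-Nagel-Rouault \cite{GNR}
derive related sum rules from large deviations for random matrices; see also \cite{BSZ}. We
use instead a single application of Hadamard's inequality to an $N\times N$ matrix
(Proposition~\ref{P3.1}). This is the main point of the paper, and we have not found it in
the literature.
\end{enumerate}

Besides basic real analysis and the spectral theorem, the proof needs only the min-max
principle and Hadamard's inequality: $\det G\leq\prod_k G_{kk}$ for any positive definite
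matrix $G$ (see \cite[Section~7.8]{HJ}).

Let $J_N$, $N\geq1$, be the upper left $N\times N$ corner of $J$, and set
\begin{equation} \label{1.6}
F(x)=\sqrt{\max(x^2-4,0)}, \qquad A_0=1, \qquad A_k=a_1\cdots a_k.
\end{equation}
The sum in \eqref{1.5} is $\tr F(J)$. In Section~\ref{s2}, we bound $\tr F(J)$ and
$\tr F(J_N)$. In Section~\ref{s3}, we deduce the Szeg\H{o} condition, which completes the
proof. The appendix, which is not needed for Theorem~1, gives direct proofs of the two
companion results, Theorems~2 and~3 of \cite{DHS}.

\section{Bound States of Oscillatory Jacobi Matrices} \label{s2}

Our task in this section is to construct $K$. All the operators involved are bounded and
have real symmetric matrices, so inequalities between them can be tested on real sequences
$u$ of finite support. For such $u$, put $v_n=u_n-u_{n-1}$, $n\geq1$. Then
\begin{equation} \label{2.1}
\langle u,(2-J_0)u\rangle=\|v\|^2 .
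\end{equation}
The first step is the summation by parts of \cite{DHS}, which goes back to
Combescure-Ginibre \cite{CG}. We apply it directly to the off-diagonal terms, without
putting $J$ in divergence form.

\begin{lemma} \label{L2.1}
Assume \eqref{1.3}, put $c_0=0$, and let
\begin{equation} \label{2.2}
W_n=\abs{e_n}+\abs{c_n}+\abs{c_{n-1}}+2f_n^2+2f_{n+1}^2+16d_n^2 .
\end{equation}
Then
\begin{equation} \label{2.3}
\langle u,(J-2)u\rangle\leq-\tfrac12\|v\|^2+\sum_n W_nu_n^2 .
\end{equation}
\end{lemma}

\begin{proof}
Summing by parts and using $u_0=0$,
\begin{align*}
\langle u,(J-J_0)u\rangle
&=\sum_n\bigl[b_nu_n^2+2(a_n-1)u_nu_{n+1}\bigr] \\
&=\sum_n\bigl[e_nu_n^2+2c_nu_nu_{n+1}\bigr] \\
&\qquad-\sum_n\bigl[f_nu_nv_n+f_nu_{n-1}v_n+2d_nu_nv_n+2d_nu_nv_{n+1}\bigr].
\end{align*}
Use $2\abs{u_nu_{n+1}}\leq u_n^2+u_{n+1}^2$ on the $c_n$ term. On each of the four products
in the last line, use $\abs{xy}\leq2x^2+\frac18y^2$ with $y=v_n$ or $v_{n+1}$. The total is
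at most $\frac12\|v\|^2+\sum W_nu_n^2$. Now subtract \eqref{2.1}.
\end{proof}

\begin{lemma}[after Weidl \cite{We}] \label{L2.2}
If $W_n\geq0$ and $\sum W_n<\infty$, there is a compact operator $K\geq0$ with
$\tr K^{1/2}<\infty$ such that, for all $u$,
\begin{equation} \label{2.4}
\sum_n W_nu_n^2\leq\tfrac12\|v\|^2+\langle u,Ku\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Adding $2^{-n}$ to $W_n$, we may suppose $W_n>0$. Cut $\bbZ_+$, from left to right, into
intervals $I_1,I_2,\dots$, where $I_k$ has $\ell_k$ points and mass
$m_k=\sum_{n\in I_k}W_n$, making each as long as possible subject to
$(\ell_k-1)m_k\leq\frac14$. A single point is always allowed, and each $I_k$ is finite since
$W_n>0$. As $I_k$ cannot absorb the next point,
\begin{equation} \label{2.5}
\ell_k(m_k+m_{k+1})>\tfrac14 .
\end{equation}

Let $D_k=\sum_{n\in I_k}v_n^2$, and let $\bar u_k$ be the mean of $u$ over $I_k$. By the
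Schwarz inequality, two values of $u$ on $I_k$ differ by at most $[(\ell_k-1)D_k]^{1/2}$.
Hence $u_n^2\leq2(\ell_k-1)D_k+2\bar u_k^2$ for $n\in I_k$, and
\[
\sum_{n\in I_k}W_nu_n^2\leq\tfrac12D_k+2m_k\bar u_k^2 .
\]
Summing over $k$ gives \eqref{2.4} with
\[
K=\sum_k\frac{2m_k}{\ell_k}\,\langle\chi_k,\cdot\,\rangle\chi_k,
\qquad \chi_k=\ell_k^{-1/2}\mathbf{1}_{I_k}.
\]
The $\chi_k$ are orthonormal, and $2m_k/\ell_k\leq8(m_k+m_{k+1})^2$ by \eqref{2.5}. Thus
$\tr K^{1/2}\leq2\sqrt8\,\sum W_n$.
\end{proof}

\begin{theorem} \label{T2.3}
If \eqref{1.3} and \eqref{1.4} hold, then $\tr F(J)<\infty$ and $\sup_N\tr F(J_N)<\infty$.
\end{theorem}

\begin{proof}
The sequence \eqref{2.2} is summable, so the two lemmas give $J\leq2+K$. Let
$\kappa_1\geq\kappa_2\geq\cdots$ be the eigenvalues of $K$. By the min-max principle, the
$j$-th largest eigenvalue above $2$, of $J$ or of its compression $J_N$, is at most
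$2+\kappa_j$. Conjugation by $u_n\mapsto(-1)^nu_n$ turns $-J$ into the Jacobi matrix with
parameters $a_n,-b_n$, which has the same $W$. So the $j$-th smallest eigenvalue below $-2$
is at least $-2-\kappa_j$. Since $E^2-4=(\abs E+2)(\abs E-2)$, all the traces in question
are at most $2(\|J\|+2)^{1/2}\tr K^{1/2}$.
\end{proof}

\section{Determinants and the Szeg\H{o} Condition} \label{s3}

In this section, we pass from eigenvalues to the spectral measure and prove Theorem~1. The
link is the following inequality, which holds for every finite Jacobi matrix.

\begin{proposition} \label{P3.1}
For every $N\geq1$ and every $\varphi\colon\bbR\to\bbR$,
\begin{equation} \label{3.1}
\biggl(\,\prod_{k=0}^{N-1}A_k\biggr)^{2/N}\exp\biggl(\frac1N\tr\varphi(J_N)\biggr)
\leq4\,e^{\tr F(J_N)}\,\langle\delta_1,e^{\varphi(J_N)}\delta_1\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Let $T_k$ be the monic Chebyshev polynomials: $T_0=1$ and $T_k(z+z^{-1})=z^k+z^{-k}$ for
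$k\geq1$. Any real $x$ can be written as $z+z^{-1}$ with $\abs z=e^t$, $t\geq0$, and then
$F(x)=2\sinh t\geq2t$. Therefore
\begin{equation} \label{3.2}
T_k(x)^2\leq4e^{2kt}\leq4e^{NF(x)}, \qquad 0\leq k<N .
\end{equation}

Let $X$ be the $N\times N$ matrix with columns $T_k(J_N)\delta_1$, $0\leq k<N$. Since $J_N$
is tridiagonal and $T_k$ is monic of degree $k$, $X$ is upper triangular with diagonal
$A_0,\dots,A_{N-1}$. So the positive definite matrix
\[
G=X^*\exp\bigl(\varphi(J_N)-NF(J_N)\bigr)X
\]
has
\[
\det G=\biggl(\,\prod_{k=0}^{N-1}A_k\biggr)^{2}\exp\bigl(\tr\varphi(J_N)-N\tr F(J_N)\bigr).
\]
By \eqref{3.2}, its diagonal entries obey
\[
\langle\delta_1,(T_k^2e^{-NF}e^{\varphi})(J_N)\,\delta_1\rangle
\leq4\langle\delta_1,e^{\varphi(J_N)}\delta_1\rangle .
\]
Apply Hadamard's inequality and take $N$-th roots.
\end{proof}

{\it Remark.} In an eigenbasis of $J_N$, the identity $\det X=\prod A_k$ becomes the known
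formula that relates the Vandermonde determinant of the eigenvalues to the spectral weights.
That formula is used in the tridiagonal models of Dumitriu-Edelman \cite{DE}, on which
\cite{GNR} builds, and it suggested the argument above.

\smallskip
Now let $d\omega=\pi^{-1}(4-E^2)^{-1/2}\,dE$ on $[-2,2]$. This is the probability measure
$d\theta/\pi$ on $[0,\pi]$ if $E=2\cos\theta$. Write $d\nu=w\,d\omega+d\nu_{\mathrm s}$ with
$\nu_{\mathrm s}$ singular with respect to $\omega$. Then \eqref{1.2} reads
\begin{equation} \label{3.3}
Z(J)=\frac12\int\log\biggl(\frac{4-E^2}{2w(E)}\biggr)d\omega(E).
\end{equation}
The negative part of the integrand is integrable, since $w$ and $\log(4-E^2)$ lie in
$L^1(\omega)$. It remains to let $N\to\infty$ in \eqref{3.1} and to choose $\varphi$. The
choice is the standard one from the variational principle for entropy, which also underlies
the semicontinuity argument in \cite{KS}.

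\begin{proof}[Proof of Theorem~1]
Theorem~\ref{T2.3} gives the eigenvalue bound in \eqref{1.5}, as well as
$S\equiv\sup_N\tr F(J_N)<\infty$. By \eqref{1.3} and \eqref{1.4}, both $\sum(a_n-1)$ and
$\sum(a_n-1)^2$ converge. Hence $\sum\log a_n$ converges, and $A\equiv\inf_kA_k>0$.

For continuous $g$, we have as $N\to\infty$,
\begin{equation} \label{3.4}
\langle\delta_1,g(J_N)\delta_1\rangle\to\int g\,d\nu, \qquad
\frac1N\tr g(J_N)\to\int g\,d\omega .
\end{equation}
Indeed, since $\|J_N\|\leq\|J\|$, the Weierstrass theorem reduces this to $g(x)=x^p$. The
diagonal entries of $J_N^p$ are bounded by $\|J\|^p$, and all but the last $p$ of them agree
with those of $J^p$. This gives the first limit. It also gives the second, because
$a_n\to1$ and $b_n\to0$ imply that $(J^p)_{nn}$ tends to the constant term of
$(z+z^{-1})^p$, which is $\int x^p\,d\omega$.

By \eqref{3.1} and \eqref{3.4},
\begin{equation} \label{3.5}
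\exp\biggl(\int\varphi\,d\omega\biggr)\leq4A^{-2}e^S\int e^\varphi\,d\nu
\end{equation}
for continuous $\varphi$. By dominated convergence, \eqref{3.5} holds for every bounded
Borel function, since such a function is a $(\nu+\omega)$-a.e.\ limit of uniformly bounded
continuous ones.

Let $\log_+=\max(\log,0)$ and $M>0$. Take $\varphi=0$ on an $\omega$-null Borel set that
carries $\nu_{\mathrm s}$, and $\varphi=\min(M,\log_+(1/w))$ elsewhere, with $\varphi=M$
where $w=0$. Then $e^\varphi w\leq1+w$, so $\int e^\varphi\,d\nu\leq1+\nu(\bbR)=2$. Letting
$M\to\infty$ in \eqref{3.5}, monotone convergence yields
\[
\int\log_+(1/w)\,d\omega\leq\log(8A^{-2}e^S).
\]
Since $4-E^2\leq4$, \eqref{3.3} gives $Z(J)\leq\frac12S+\log(4/A)<\infty$.
\end{proof}

\appendix
\section{The Two Companion Theorems} \label{App}

For completeness, we treat Theorems~2 and~3 of \cite{DHS} in the same elementary way. The
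first is a partial converse to Theorem~1, derived there from the main theorems of \cite{SZ}
and \cite{KS}. The proof below combines Szeg\H{o}'s classical use of Jensen's inequality
(see \cite{SiBk}) with the positivity of $a^2-1-2\log a$ exploited in \cite{KS}.

\begin{theorem} \label{TA.1}
If $\limsup_N(-\log A_N)>-\infty$ and $Z(J)<\infty$, then
$\sum_n[(a_n-1)^2+b_n^2]<\infty$.
\end{theorem}

\begin{proof}
By \eqref{3.3}, $\log w\in L^1(\omega)$. Let $P_N(x)=\det(x-J_N)$ and $L_N=\log\abs{P_N}$.
Write the eigenvalues of $J_N$ as $z_j+z_j^{-1}$ with $\abs{z_j}=e^{t_j}$, $t_j\geq0$. For
$\abs z\geq1$, we have the Fourier expansion
\begin{align*}
\log\abs{z+z^{-1}-2\cos\theta}
&=\log\abs{z(1-e^{i\theta}/z)(1-e^{-i\theta}/z)} \\
&=\log\abs z-\sum_{m\geq1}\frac2m\Real(z^{-m})\cos m\theta ,
\end{align*}
which shows that
\begin{equation} \label{A.1}
\int L_N\,d\omega=\sum_jt_j\geq0, \qquad \int L_NT_2\,d\omega=-\sum_j\Real z_j^{-2}.
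\end{equation}
The three-term recursion for $P_N$ gives $P_N(J)\delta_1=A_N\delta_{N+1}$, so
$\int P_N^2w\,d\omega\leq A_N^2$. By Jensen's inequality and \eqref{A.1},
\begin{equation} \label{A.2}
2\log A_N\geq\int\log w\,d\omega \qquad\text{for all }N .
\end{equation}

Now let $N\to\infty$ along a sequence on which $A_N$ is bounded. Since
$2L_N\leq P_N^2w+\abs{\log w}$ and $\int L_N\,d\omega\geq0$, the $L_N$ are bounded in
$L^1(\omega)$. Hence both sums in \eqref{A.1} are bounded. Each $z_j$ is real or unimodular,
so
\[
\tr(J_N^2-2)=2\sum_j\Real z_j^{-2}+2\sum_j\sinh2t_j ,
\]
and this is bounded as well, because $\sum\sinh2t_j\leq\sinh(2\sum t_j)$. On the other hand,
$a^2-1\geq(a-1)^2+2\log a$, so
\begin{align*}
\tr(J_N^2-2)+2&=\sum_{n\leq N}b_n^2+2\sum_{n<N}(a_n^2-1) \\
&\geq\sum_{n\leq N}b_n^2+2\sum_{n<N}(a_n-1)^2+4\log A_{N-1}.
\end{align*}
With \eqref{A.2}, this proves the theorem.
\end{proof}

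The last result uses, as \cite{DHS} does, Hardy's classical inequality
$\sum u_n^2/(4n^2)\leq\|v\|^2$ \cite[Theorem~326]{HLP}. It contains Theorem~3 of
\cite{DHS}, whose hypothesis for general $a_n$ has larger coefficients than \eqref{2.2}.

\begin{theorem} \label{TA.2}
Assume \eqref{1.3}. Let $W$ be given by \eqref{2.2} or, if $a_n\equiv1$, by
$W_n=\abs{e_n}+f_n^2+f_{n+1}^2$. If $\limsup_nn^2W_n<\frac18$, then $J$ has finitely many
eigenvalues outside $[-2,2]$.
\end{theorem}

\begin{proof}
If $a_n\equiv1$, take $c=d=0$. Only two of the four products in the proof of
Lemma~\ref{L2.1} remain, and we can bound them by $\abs{xy}\leq x^2+\frac14y^2$. So
\eqref{2.3} holds in both cases. Pick $N$ with $W_n\leq1/(8n^2)$ for $n>N$. By \eqref{2.3}
and Hardy's inequality, $\langle u,(J-2)u\rangle\leq0$ whenever $u_1=\dots=u_N=0$. Thus at
most $N$ eigenvalues exceed $2$. Those below $-2$ are handled by the conjugation in the
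proof of Theorem~\ref{T2.3}.
\end{proof}

\end{document}
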